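\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cL{\mathcal L}
\def\cQ{\mathcal Q}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}

\title{\bf On power-type Schr\"odinger equations with nonlinear damping: sharp well-posedness and ill-posedness below $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract}\quad We consider the equation
$$iu_t+u_{xx}=\lambda|u|^{p-1}u,\qquad (p-1)|\re\lambda|<-2\sqrt p\,\im\lambda,$$
on the line. It is Galilean invariant, and for real $\lambda$ this symmetry excludes a uniformly continuous flow below $L^2$. We show that damping removes the obstruction, and we find the new thresholds. For $1<p<3$ the equation is globally well-posed in $H^s(\R)$, $s<0$, if and only if $s\ge-\frac{p-1}{2p}$. For $p=3$ this holds if and only if $s>-\frac12$, the scaling exponent. The flow is Lipschitz on bounded sets of any size, and no integrability is used. For $\frac{11}3\le p<5$ we reach every negative $s$ above the scaling exponent. For $3<p<\frac{11}3$ we obtain a range of negative $s$, and a small gap remains.}

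\medskip
\noindent{\small{\bf MSC:}\quad 35Q55}

\section{Introduction}

We study rough solutions of the initial value problem (IVP)
\begin{equation}\label{NLS}
iu_t+u_{xx}=\lambda|u|^{p-1}u,\qquad u(0,x)=u_0(x),\qquad x\in\R,\ t\ge0,
\end{equation}
where $1<p<5$ and $\lambda\in\C$. For $u_0\in L^2$, the argument of Tsutsumi \cite{T} gives a unique local solution in $C_tL^2_x\cap L^4_tL^\infty_x$, which depends continuously on $u_0$ in this space. If $\im\lambda\le0$, its mass is nonincreasing and it exists for all $t\ge0$. We call it the $L^2$ solution.

The scaling exponent $s_c=\frac12-\frac2{p-1}$ is negative, so one may hope to go below $L^2$. For real $\lambda$, however, Galilean invariance destroys the uniform continuity of the flow in $H^s$, $s<0$; see \cite{KPV2,CCT}. The theory below $L^2$ has therefore grown mostly around nonlinearities that break this symmetry. Kenig, Ponce and Vega \cite{KPV} treated $u^2$, $\bar u^2$ and $u\bar u$, and Gr\"unrock \cite{G} treated cubic and quartic monomials. The sharp range for $u^2$ is $s\ge-1$, by Bejenaru and Tao \cite{BT}. For $u\bar u$ it is $s\ge-\frac14$, by Li and Wu \cite{LW} and by Kishimoto and Tsugawa \cite{KT}.

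For the power nonlinearity itself, the only well-posedness theorem in a negative Sobolev space that we know of is due to Harrop-Griffiths, Killip and Vi\c{s}an \cite{HKV}. It covers $p=3$, $\lambda\in\R$ and $s>-\frac12$, and it rests on complete integrability. Recently Ifrim, Martinez and Tataru \cite{IMT} proved a priori bounds in $H^s$, $s>-\frac12$, for small solutions of conservative defocusing cubic equations that need not be integrable. They do not obtain well-posedness in $H^s$.

We ask what happens to \eqref{NLS} below $L^2$ when $\im\lambda<0$. This is the standard model of nonlinear absorption; see for example \cite{KS,AS,CHN}. It keeps the Galilean symmetry and has no conserved mass. We begin with the obstructions. We say that \emph{norm inflation} occurs in $H^s$ if for every $\varepsilon>0$ there are $u_0\in H^\infty$ and $0<t<\varepsilon$ with $\|u_0\|_{H^s}<\varepsilon$ and $\|u(t)\|_{H^s}>1/\varepsilon$.

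\begin{thm}[Ill-posedness]\label{ill}
Let $\im\lambda<0$. Norm inflation occurs in $H^s(\R)$ in the following cases:
\begin{itemize}
\item[(i)] $1<p<3$ and $s<-\frac{p-1}{2p}$;
\item[(ii)] $p=3$ and $s\le-\frac12$;
\item[(iii)] $3<p<5$ and $s<\max\{-\frac1p,s_c\}$.
\end{itemize}
\end{thm}

Part (ii) is due to Kishimoto \cite[Theorem 1.1]{K}, who allows any $\lambda\in\C\setminus\{0\}$. We prove (i) and (iii).

For uniqueness we use the strict form of the strong dissipative condition of \cite{KS},
\begin{equation}\label{sector}
(p-1)|\re\lambda|<2\sqrt p\,|\im\lambda| .
\end{equation}
Under this condition the nonlinearity is monotone, and the flow is a contraction in $L^2$ (see \cite{OY}). Our main result is the following.

\begin{thm}[Well-posedness]\label{main}
Let $\im\lambda<0$, and let $s<0$ satisfy
\begin{equation}\label{range}
\begin{cases}
s\ge-\frac{p-1}{2p}&\text{if }1<p<3,\\
s>-\frac12&\text{if }p=3,\\
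s\ge-\frac2{3(p-1)}\ \text{ and }\ s>s_c&\text{if }3<p<5.
\end{cases}
\end{equation}
For all $T,R_0>0$ there is a constant $C$ such that any $L^2$ solutions $u,v$ with $\|u_0\|_{H^s},\|v_0\|_{H^s}\le R_0$ satisfy
\begin{itemize}
\item[(a)] $\sup_{0\le t\le T}\|u(t)\|_{H^s}\le C\|u_0\|_{H^s}$;
\item[(b)] $\sup_{0\le t\le T}\|u(t)-v(t)\|_{H^s}\le C\|u_0-v_0\|_{H^s}$, provided \eqref{sector} holds.
\end{itemize}
If $p\ge3$, then $C$ does not depend on $T$. Under \eqref{sector}, the IVP is thus globally well-posed in $H^s(\R)$: for every $T$ the solution map extends uniquely to a map $H^s\to C([0,T];H^s)$ that is Lipschitz on bounded sets.
\end{thm}

The two theorems decide every $s<0$ when $1<p\le3$, including the endpoints. In particular, the threshold for $-i|u|u$ is $-\frac14$, as it is for $u\bar u$. The threshold tends to $-\frac13$ as $p\uparrow3$, and it jumps to $-\frac12$ at $p=3$. For $\frac{11}3\le p<5$ the theorems decide every $s<0$ other than $s_c$.

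We leave three questions open. They are the endpoint $s=s_c$ for $p\ge\frac{11}3$, the interval $\max\{-\frac1p,s_c\}\le s<-\frac2{3(p-1)}$ for $3<p<\frac{11}3$, and continuous dependence when \eqref{sector} fails.

For $p\le2$ our proof does not use gauge invariance. It therefore gives a large-data global result for the quadratic equations of \cite{KPV,LW}, once they are damped.

\begin{thm}\label{quad}
Let $Q=c_1u^2+c_2u\bar u+c_3\bar u^2$ and $\Gamma>2(|c_1|+|c_2|+|c_3|)$. Then (a) and (b) of Theorem \ref{main} hold for $iu_t+u_{xx}=Q-i\Gamma|u|u$ and $-\frac14\le s<0$.
\end{thm}

We do not use a fixed point argument, because the self-interaction of a wave of frequency $N$ and mass $N^{-2s}$ is not perturbative. Instead we estimate the linearized equation on each dyadic block. Monotonicity gives the large term a good sign. The commutator with the frequency projection is a null form, which vanishes on waves of equal velocity, and so it is small by a bilinear $L^2$ estimate. This step uses no smoothness of the potential, which is why we can treat non-algebraic powers. What remains is the transfer from high to low frequencies, and it determines the thresholds.

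Several tools come from earlier work. The bilinear estimate follows from the interaction Morawetz identity of \cite{PV,CGT}. We measure a forcing term by the $L^1_{t,x}$ norm of its product with translates of the solution, as in Ifrim and Tataru \cite{IT}. For $p=3$ we use a normal form whose inputs have already been corrected. That such an implicit correction is needed below $s=-\frac13$ was observed for conservative equations in \cite{IMT}. Theorem \ref{ill} follows the geometric optics approach of \cite{CDS,CK}, and uses a resonance that appears for the quintic equation in \cite{CK}.

\medskip
\noindent{\bf Some notations.} We put $\sigma=-s$, $\sigma_c=-s_c$, $\cL=\partial_t-i\partial_x^2$ and $\tau_hv(x)=v(x+h)$. Except in Section 5, we work on an interval $I=[0,T']$ with $T'\le T$, and \eqref{range} is assumed. We write $\|\cdot\|_q$ for the norm of $L^q(I\times\R)$, and $L^qL^r$ for $L^q_t(I;L^r_x)$. The constant in $\lesssim$ depends only on $s$ and the equation. The constant in $\lesssim_R$ may also depend on a bound $R$ introduced in \eqref{boot} and, when $p<3$, on $T$. No constant depends on the parameter $\kappa$ of Section 2.

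Section 2 defines the working space, and Section 3 contains the bilinear and commutator estimates. Section 4 reduces Theorems \ref{main} and \ref{quad} to a high-to-low estimate. Theorem \ref{ill} is proved in Section 5, and the high-to-low estimate in Section 6.

\section{Construction of the working space}

Put $\mu=i\lambda$ and $f(u)=\mu|u|^{p-1}u$. Then $\re\mu>0$, and \eqref{NLS} reads $\cL u=-f(u)$. Fix an $L^2$ solution $u$, and set $\rho=|u|^{p-1}\in L^1L^\infty$. We use the two real-linear potentials
$$V_0w=\mu\rho w,\qquad V_1w=f'(u)w=\tfrac{p+1}2\mu\rho w+\tfrac{p-1}2\mu|u|^{p-3}u^2\bar w .$$
Condition \eqref{sector} is equivalent to $(p+1)\re\mu>(p-1)|\mu|$. From now on $V$ denotes either $V_0$ or, if \eqref{sector} holds, $V_1$. In both cases
\begin{equation}\label{V}
Vw=aw+b\bar w,\qquad |a|+|b|\lesssim\rho,\qquad \re(\bar w\,Vw)\gtrsim\rho|w|^2 .
\end{equation}
The letter $w$ denotes a solution in $C(I;L^2)$ of
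\begin{equation}\label{lin}
\cL w=-Vw .
\end{equation}
The pair $(V,w)=(V_0,u)$ is allowed. Note that $\cL w\in L^1L^2$, so $w\in L^6(I\times\R)$ by the Strichartz estimate.

Let $\kappa\ge1$ be a dyadic number, to be chosen large. The letters $H,J,K,L,N$ denote dyadic numbers $\ge\kappa$. Take a real even $\varphi\in C_c^\infty(-2,2)$ with $\varphi=1$ on $[-1,1]$, and set
$$P_\kappa=\varphi(D/\kappa),\qquad P_N=\varphi(D/N)-\varphi(2D/N)\quad(N>\kappa).$$
The symbols are supported in $A_\kappa=\{|\xi|\le2\kappa\}$ and $A_N=\{N/2\le|\xi|\le2N\}$. We write $u_N=P_Nu$ and $w_N=P_Nw$.

Let $k_N(x)=cN\langle Nx\rangle^{-4}$, normalized to have integral one, and define
$$M_Nv=(k_N*|v|^2)^{1/2}.$$
Then $\|M_Nv\|_{L^2_x}=\|v\|_{L^2_x}$ and $\|M_Nv\|_{L^\infty_x}\lesssim N^{1/2}\|v\|_{L^2_x}$. If $K\sim N$, then $M_Kv\sim M_Nv$ and $k_K*k_N\lesssim k_N$.

An \emph{$N$-multiplier} is a convolution with $N\chi(Nx)$, where $\chi$ lies in a fixed bounded subset of the Schwartz class. Since $\tau_hM_Nv\lesssim\langle Nh\rangle^2M_Nv$, every $N$-multiplier $A$ satisfies
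\begin{equation}\label{mult}
|Av|+M_N(Av)\lesssim M_Nv,\qquad \int|AF|\,M_Nv\,dx\lesssim\int|F|\,M_Nv\,dx .
\end{equation}
The projection $P_N$ is an $N$-multiplier. On functions with frequencies in $A_N$, so are the identity, $N^{-1}\partial_x$, $e^{ir\partial_x^2}$ for $|r|\le N^{-2}$, and $N\partial_x^{-1}$ if $N>\kappa$.

Let $X_N$ be the space of $v\in C(I;L^2)$ with spatial frequencies in $A_N$ and $\cL v\in L^1L^2$. Set
$$[v]_N^2=\|v\|_{L^\infty L^2}^2+\|M_Nv\cdot\cL v\|_1,\qquad \|v\|_{X_N}=\inf\sum_j[v^{(j)}]_N ,$$
where the infimum is over finite decompositions $v=\sum_jv^{(j)}$ in $X_N$. This norm dominates the $L^\infty L^2$ norm and is invariant under translations in $x$. By \eqref{mult}, $N$-multipliers are bounded on $X_N$. Our working norms are
$$\|v\|_{Y_N}=\|v\|_{X_N}+\|\rho^{1/2}M_Nv\|_2,\qquad \|w\|_Z^2=\sum_NN^{-2\sigma}\|w_N\|_{Y_N}^2 .$$
Clearly $\|w\|_{L^\infty H^s}\lesssim\kappa^\sigma\|w\|_Z$. Forcing terms are measured by
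$$\|F\|_{X_L^*}=\sup\big\{\|F\,M_Lz\|_1:\ \|z\|_{X_{L'}}\le1\ \text{ for some }L/8\le L'\le8L\big\}.$$
We have $\|F\|_{X_L^*}\le\|F\|_{L^1L^2}$ and $\|F\|_{X_L^*}\lesssim L^{1/2}\|F\|_1$.

\begin{lem}\label{cont}
The norm $\|w\|_Z$ is finite and depends continuously on $T'$. Its limit as $T'\to0$ is $\lesssim\|w(0)\|_{H^s}$.
\end{lem}

\begin{proof}
The norms $\|w_N\|_{Y_N}$ are bounded uniformly in $N$, since $\cL w\in L^1L^2$ and $\rho\in L^1L^\infty$. The series defining $\|w\|_Z$ thus converges uniformly, and we may fix $N$. The term $\|\rho^{1/2}M_Nw_N\|_2$ is continuous in $T'$ and tends to zero with $T'$.

Restriction to a shorter interval does not increase $[\,\cdot\,]_N$, and extension by the free flow preserves it. For $T'<T''$, the function $w_N$ differs from the free extension of $w_N|_{[0,T']}$ by a Duhamel integral $d$ with $[d]_N\lesssim\|\cL w\|_{L^1([T',T''];L^2)}$. Hence $\|w_N\|_{X_N}$ is continuous in $T'$, and it tends to $\|w_N(0)\|_{L^2}$.
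\end{proof}

\begin{lem}\label{time}
Let $v\in X_N$ and $\Lambda\ge N^2$. There is $\tilde v\in X_N$ with
$$\|\tilde v\|_{L^\infty L^2}+\Lambda^{1/2}\|v-\tilde v\|_2+\Lambda^{-1/2}\|\cL\tilde v\|_2\lesssim\|v\|_{X_N}.$$
\end{lem}

\begin{proof}
Extend $v$ to $t>T'$ by the free flow. Put $y_r(t)=e^{-ir\partial_x^2}v(t+r)$ and $\tilde v=\Lambda\int_0^{1/\Lambda}y_r\,dr$. Then $\cL\tilde v=\Lambda(y_{1/\Lambda}-y_0)$. Since $y_r$ is linear in $v$, it suffices to prove that $\|y_r-y_0\|_2^2\lesssim r[v]_N^2$ for $0\le r\le N^{-2}$.

Complex numbers satisfy $|z_1-z_2|^2\le2\big||z_1|z_1-|z_2|z_2\big|$. Therefore, pointwise,
$$|y_r-y_0|^2\le4\int_0^r|y_{r'}|\,|\partial_{r'}y_{r'}|\,dr',\qquad \partial_{r'}y_{r'}(t)=e^{-ir'\partial_x^2}\cL v(t+r').$$
Integrate in $(t,x)$ and use \eqref{mult}.
\end{proof}

\section{Some preliminary estimates}

We introduce the null form
$$\cQ(v,z)=|\partial_x(v\bar z)|+|v_xz-vz_x| .$$

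\begin{lem}\label{bil}
Let $v\in X_N$, $z\in X_K$ and $K\le N$. Then
\begin{equation}\label{null}
\|\cQ(v,z)\|_2\lesssim N^{1/2}\|v\|_{X_N}\|z\|_{X_K}.
\end{equation}
If $K\le N/8$, then also
\begin{equation}\label{trans}
\|M_Nv\,M_Kz\|_2\lesssim N^{-1/2}\|v\|_{X_N}\|z\|_{X_K}.
\end{equation}
\end{lem}

\begin{proof}
By subadditivity, it suffices to prove \eqref{null} with $[v]_N[z]_K$ on the right. Put $m_v=|v|^2$, $j_v=2\im(\bar vv_x)$, $e_v=4|v_x|^2-\partial_x^2m_v$ and $F=\cL v$. Then
$$\partial_tm_v+\partial_xj_v=2\re(\bar vF),\qquad \partial_tj_v+\partial_xe_v=2\im(\bar Fv_x+\bar vF_x).$$
By \eqref{mult}, the right-hand sides have $L^1_{t,x}$ norms $\lesssim[v]_N^2$ and $\lesssim N[v]_N^2$. Also $\|m_v\|_{L^\infty L^1}\le[v]_N^2$ and $\|j_v\|_{L^\infty L^1}\lesssim N[v]_N^2$. The same bounds hold for $z$. Consider
$$\mathcal I(t)=\iint_{x>y}\big(j_v(x)m_z(y)-m_v(x)j_z(y)\big)\,dx\,dy .$$
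The flux terms contribute to $\mathcal I'(t)$ the amount
$$\int(e_vm_z+m_ve_z-2j_vj_z)\,dx=4\int|\partial_x(v\bar z)|^2\,dx .$$
Both $\sup_t|\mathcal I|$ and the time integral of the source terms are $\lesssim N[v]_N^2[z]_K^2$. This bounds $\|\partial_x(v\bar z)\|_2$, and in particular $\|\partial_xm_v\|_2$ and $\|\partial_xm_z\|_2$. The identity
$$|v_xz-vz_x|^2=|\partial_x(v\bar z)|^2-\partial_xm_v\,\partial_xm_z$$
then gives \eqref{null}.

If $K\le N/8$, the product $\tau_hv\,\tau_{h'}\bar z$ has frequencies $|\xi|\ge N/4$. By \eqref{null}, its $L^2$ norm is $\lesssim N^{-1/2}\|v\|_{X_N}\|z\|_{X_K}$. Square this bound and integrate against $k_N(h)k_K(h')$ to get \eqref{trans}.
\end{proof}

In the rest of this section, and in Section 6, we assume
\begin{equation}\label{boot}
\|u\|_Z\le R .
\end{equation}
By \eqref{range}, the following number lies in $(0,\frac12)$:
$$\gamma=\begin{cases}(p-1)(\frac12-\sigma),&1<p\le2,\\ \frac12-\sigma,&2\le p\le3,\\ \frac{p-1}2(\sigma_c-\sigma),&3\le p<5.\end{cases}$$

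\begin{lem}\label{leb}
Let $p\ge2$. Then $|u_J|^{p-1}\lesssim k_J*\rho$ and $\|u_J\|_{p+1}^{p+1}\lesssim_RJ^{2\sigma}$. If $U$ is a sum of distinct pieces $u_J$ with $J\lesssim N$, then
$$\big\||U|^{p-1}\big\|_2\lesssim_RN^{1/2-\gamma}.$$
\end{lem}

\begin{proof}
The first bound is Jensen's inequality. It gives
$$\iint|u_J|^{p+1}\lesssim\iint(k_J*\rho)|u_J|^2=\iint\rho\,(M_Ju_J)^2\le R^2J^{2\sigma}.$$
For $p<3$ we interpolate with $\|u_J\|_2^2\le TR^2J^{2\sigma}$. For $p\ge3$ we use $\|u_J\|_\infty\lesssim RJ^{\sigma+1/2}$. In both cases $\iint|u_J|^{2p-2}\lesssim_RJ^{1-2\gamma}$. Now sum in $L^{2p-2}$.
\end{proof}

The next lemma says that the potential is small against any product that obeys a transversal bilinear bound.

\begin{lem}\label{pot}
Let $K\le N$, $\|v\|_{X_N}\le1$ and $\|z\|_{X_K}\le1$. Suppose that
$$0\le\Theta\lesssim M_Nv\,M_Kz,\qquad \|\Theta\|_2\lesssim N^{-1/2}.$$
Then $\|\rho\,\Theta\|_1\lesssim_RN^{-\gamma}$.
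\end{lem}

\begin{proof}
Write $u=u'+u''$ with $u'=\sum_{J<8N}u_J$. If $p\ge2$, then $\iint|u'|^{p-1}\Theta\lesssim_RN^{-\gamma}$ by Lemma \ref{leb}. If $p\le2$, then
\begin{equation}\label{hold}
\iint|u'|^{p-1}\Theta\le\|u'\|_2^{p-1}\|\Theta\|_2^{p-1}\|\Theta\|_1^{2-p}\lesssim_RN^{(p-1)(\sigma-1/2)}.
\end{equation}
For $J\ge8N$, \eqref{trans} gives $\|u_JM_Nv\|_2+\|u_JM_Kz\|_2\lesssim_RJ^{\sigma-1/2}$. If $p\le3$, we sum over $J$ and obtain
$$\iint|u''|^{p-1}\Theta\lesssim\big(\|u''M_Nv\|_2\|u''M_Kz\|_2\big)^{\frac{p-1}2}\|M_Nv\,M_Kz\|_1^{\frac{3-p}2}\lesssim_RN^{(p-1)(\sigma-1/2)}.$$
If $p>3$, then $\iint|u_J|^{p-1}\Theta\lesssim_R\|u_J\|_\infty^{p-3}J^{2\sigma-1}\lesssim_RJ^{-2\gamma}$. We sum these bounds by Minkowski's inequality in $L^{p-1}(\Theta\,dx\,dt)$.
\end{proof}

Given $L$, split $w=w^-+w^0+w^+$, where
$$w^-=\sum_{K\le2^{-20}L}w_K,\qquad w^+=\sum_{K\ge2^{20}L}w_K .$$
Then $P_Lw^0=w_L$. Put $D_K=\|\rho^{1/2}M_Kw_K\|_2$, and let $D_L'$ be the sum of the $D_K$ over the finitely many $K$ that occur in $w^0$.

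\begin{lem}\label{comm}
For all $L$, all $z$ and all $t\in I$,
\begin{align}
\|P_L(Vw^-)\|_{X_L^*}&\lesssim_RL^{\sigma-\gamma}\|w\|_Z,\label{lowhigh}\\
\|P_L(Vw^0)\,M_Lz\|_1&\lesssim D_L'\,\|\rho^{1/2}M_Lz\|_2,\label{near}\\
\re\int_0^t\!\!\int P_L(Vw^0)\,\bar w_L&\ge c\int_0^t\!\!\int\rho\,(M_Lw_L)^2-C_RL^{2\sigma-\gamma}\|w\|_Z^2.\label{coer}
\end{align}
Here $c>0$ depends only on the equation, and $C_R$ is a constant of the kind allowed in $\lesssim_R$.
\end{lem}

\begin{proof}
For \eqref{lowhigh}, use \eqref{mult}, apply Lemma \ref{pot} to $\Theta=|w_K|M_Lz$ with the help of \eqref{trans}, and sum over $K$. The bound \eqref{near} follows from \eqref{mult} and the Cauchy--Schwarz inequality.

For \eqref{coer}, put $z=w_L$ and let $v=w_K$ be one of the pieces of $w^0$. The kernel $\chi_L$ of $P_L$ is real and even. Hence
$$\int\big(P_L(Vv)-V(P_Lv)\big)\bar z\,dx=\int a\,(vP_L\bar z-\bar zP_Lv)+b\,\overline{(vP_Lz-zP_Lv)}\,dx .$$
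The two brackets are the integrals against $\chi_L(h)\,dh$ of
\begin{align*}
v\,\tau_h\bar z-\tau_{-h}v\,\bar z&=\int_0^h\partial_x(\tau_{r-h}v\,\tau_r\bar z)\,dr,\\
v\,\tau_hz-\tau_hv\,z&=\int_0^h(\tau_{h-r}v\,\tau_rz_x-\tau_{h-r}v_x\,\tau_rz)\,dr .
\end{align*}
Since $\int|h\chi_L(h)|\,dh\lesssim L^{-1}$, \eqref{null} bounds both brackets in $L^2_{t,x}$ by $CL^{-1/2}\|v\|_{X_K}\|z\|_{X_L}$. Pointwise they are $\lesssim M_Kv\,M_Lz$. By Lemma \ref{pot}, we may therefore replace $P_L(Vw^0)$ by $Vw_L$ in \eqref{coer}, with an admissible error.

By \eqref{V}, $\re(\bar w_LVw_L)\gtrsim\rho|w_L|^2$. Finally,
$$(M_Lw_L)^2-|w_L|^2=\int k_L(h)\int_0^h\tau_r\partial_x|w_L|^2\,dr\,dh .$$
By \eqref{null}, Lemma \ref{pot} applies to the modulus of this difference as well.
\end{proof}

\section{Preparatory theory}

Put $\delta=\frac12\min\{\sigma,\gamma,\sigma_c-\sigma\}>0$. The following key estimate is proved in Section 6.

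\begin{prop}\label{key}
There is $\kappa_0$, depending on $R$ and, if $p<3$, on $T$, with the following property. If $\kappa\ge\kappa_0$ and \eqref{boot} holds, then for every solution $w$ of \eqref{lin} and every $L$ we can write
$$P_L(Vw^+)=\cL B_L+E_L,$$
where $B_L\in X_L$ and
\begin{equation}\label{keyest}
\|B_L\|_{Y_L}+L\|B_L\|_2+\|E_L\|_{X_L^*}\le L^{\sigma-\delta}\|w\|_Z .
\end{equation}
\end{prop}

Whenever such a decomposition is available at frequency $L$, we set $\tilde w_L=w_L+B_L$. By \eqref{lowhigh}, for $\kappa_0$ large,
\begin{equation}\label{mod}
\cL\tilde w_L=-P_L(Vw^0)-F_L,\qquad \|F_L\|_{X_L^*}\le2L^{\sigma-\delta}\|w\|_Z,
\end{equation}
where $F_L=P_L(Vw^-)+E_L$.

\begin{prop}\label{linear}
There is $C_0$, independent of $R$ and $T$, such that after increasing $\kappa_0$ the hypotheses of Proposition \ref{key} imply
$$\|w\|_Z\le C_0\|w(0)\|_{H^s}.$$
\end{prop}

\begin{proof}
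Take $\kappa_0$ so large that $C_RL^{-\gamma}\le L^{-\delta}$ in \eqref{coer}, and put $\mathcal E_L=L^{2\sigma-\delta}\|w\|_Z^2$. Pair \eqref{mod} with $\tilde w_L$:
$$\tfrac12\|\tilde w_L(t)\|_{L^2}^2-\tfrac12\|\tilde w_L(0)\|_{L^2}^2=-\re\int_0^t\!\!\int\Big(P_L(Vw^0)\bar w_L+P_L(Vw^0)\bar B_L+F_L\overline{\tilde w_L}\Big).$$
The second term is $O(\mathcal E_L)$ by \eqref{near} and \eqref{keyest}. The third is $O(\mathcal E_L)$ by \eqref{mod}, since $\|\tilde w_L\|_{X_L}\le2L^\sigma\|w\|_Z$. Applying \eqref{coer} to the first term, we obtain
$$\|\tilde w_L\|_{L^\infty L^2}^2+D_L^2\lesssim\|w_L(0)\|_{L^2}^2+\mathcal E_L .$$
Next, \eqref{mod}, \eqref{near} and \eqref{keyest} give
$$\|M_L\tilde w_L\cdot\cL\tilde w_L\|_1\lesssim D_L'D_L+\mathcal E_L .$$
Since $\|w_L\|_{X_L}\le[\tilde w_L]_L+\|B_L\|_{X_L}$, it follows that
$$\|w_L\|_{Y_L}^2\lesssim\sum_{K\sim L}\|w_K(0)\|_{L^2}^2+\mathcal E_L .$$
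Multiplying by $L^{-2\sigma}$ and summing, we get
$$\|w\|_Z^2\lesssim\|w(0)\|_{H^s}^2+\kappa^{-\delta}\|w\|_Z^2 .$$
The constant here does not depend on $R$ or $T$. As $\|w\|_Z<\infty$, the last term can be absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $C_0$ exceeds the constant in Lemma \ref{cont}. Take $R=2C_0R_0$ and $\kappa=\kappa_0$. Then \eqref{boot} holds for small $T'$. Whenever it holds, Proposition \ref{linear} with $(V,w)=(V_0,u)$ improves it to $\|u\|_Z\le C_0\|u_0\|_{H^s}\le R/2$. By Lemma \ref{cont}, this bound holds for $T'=T$, which proves (a).

For (b), let $u^\theta$ be the solution with datum $u_0+\theta(v_0-u_0)$, $0\le\theta\le1$. Each $u^\theta$ satisfies \eqref{boot} on $[0,T]$. The quotient $(u^{\theta+h}-u^\theta)/h$ solves the linear equation with potential
$$\int_0^1f'\big(u^\theta+r(u^{\theta+h}-u^\theta)\big)\,dr .$$
As $h\to0$, we have $u^{\theta+h}\to u^\theta$ in $L^4L^\infty$, so this potential tends to $f'(u^\theta)$ in $L^1L^\infty$. By Gronwall's inequality, $\theta\mapsto u^\theta$ is a $C^1$ map into $C([0,T];L^2)$. Its derivative $w=\partial_\theta u^\theta$ solves \eqref{lin} with $V=f'(u^\theta)$ and $w(0)=v_0-u_0$. Proposition \ref{linear} gives
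$$\|\partial_\theta u^\theta\|_{L^\infty H^s}\lesssim\kappa^\sigma\|u_0-v_0\|_{H^s},$$
and we integrate in $\theta$. For $p\ge3$, $\kappa$ does not depend on $T$. The extension to $H^s$ follows from the density of $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quad}]
Take $p=2$, $f=iQ+\Gamma|u|u$, $V_1=f'(u)$ and $V_0=\frac12V_1$. Then $f(u)=V_0u$ by homogeneity, and
$$\re(\bar wV_1w)\ge\big(\Gamma-2(|c_1|+|c_2|+|c_3|)\big)|u||w|^2 .$$
So \eqref{V} holds, and the mass is nonincreasing. For $p\le2$, Sections 2, 3 and 6 use nothing about $V$ except \eqref{V}. The proof above therefore applies.
\end{proof}

\noindent{\it Remark.} For $p\le2$, the $H^s$ solutions satisfy the equation in the sense of distributions. Indeed, given a compact subset of $I\times\R$, apply \eqref{trans} with a free wave $z\in X_\kappa$ that has $|z|\ge1$ on this set. Since $\sigma<\frac12$, we see that $\|w\|_Z$ controls $w$ in $L^2_{t,x}$ there. So the approximating $L^2$ solutions converge in $L^2_{\rm loc}$, and their nonlinearities converge in $L^1_{\rm loc}$.

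\section{Ill-posedness analysis}

We prove Theorem \ref{ill} for $p\ne3$. The idea is that three wave trains feed the zero frequency through a resonance.

{\bf Step 1. The resonance.} Let $\psi_k=ky-k^2\tau$ and
$$g(\tau,y)=e^{i\psi_3}+\varepsilon_0e^{i\psi_1}+\varepsilon_0e^{i\psi_4}=e^{i\psi_3}(1+z).$$
Then $|g|^{p-1}g=e^{i\psi_3}(1+z)^{\frac{p+1}2}(1+\bar z)^{\frac{p-1}2}$. The phases $\psi_1-\psi_3$ and $\psi_4-\psi_3$ are linearly independent, and
$$2(\psi_1-\psi_3)+(\psi_4-\psi_3)=-\psi_3 .$$
Expand in powers of $z$ and $\bar z$. Up to order three, only $z^3$ contributes to the mean value $\mathfrak c$ of $|g|^{p-1}g$ over $(\tau,y)\in[0,2\pi]^2$. Thus
$$\mathfrak c=\tfrac1{16}(p+1)(p-1)(p-3)\,\varepsilon_0^3+O(\varepsilon_0^4).$$
Fix $\varepsilon_0>0$ so small that $\mathfrak c\ne0$.

{\bf Step 2. A weakly nonlinear problem.} Fix a nonzero Schwartz function $\chi\ge0$ with $\operatorname{supp}\hat\chi\subset[-1,1]$. Let $\Lambda$ be large and $\eta>0$ small. Let $U$ solve
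$$U_\tau-iU_{yy}=-\eta\Lambda^{-1}f(U),\qquad U(0,y)=\chi(y/\Lambda)g(0,y),$$
on $0\le\tau\le\tau_0=\varepsilon_1\Lambda$, where $\varepsilon_1\le1$ is fixed below. Let $U^{\rm l}$ and $\phi$ be the free solutions with data $U(0)$ and $\chi(y/\Lambda)$. We claim that
\begin{equation}\label{lower}
|\langle U(\tau_0),\phi(\tau_0)\rangle|\gtrsim\eta\Lambda .
\end{equation}
The data $U(0)$ and $\phi(0)$ have disjoint Fourier supports, so
$$\langle U(\tau_0),\phi(\tau_0)\rangle=-\eta\Lambda^{-1}\int_0^{\tau_0}\!\!\int f(U)\,\bar\phi\,dy\,d\tau .$$
By Galilean invariance, for $0\le\tau'\le1$ we have, uniformly in $y'$,
$$U^{\rm l}(\Lambda\tau',\Lambda y')=\chi(y')\,g(\Lambda\tau',\Lambda y')+O(\tau').$$
Also $\phi(\Lambda\tau',\Lambda\,\cdot)=\chi+O(\Lambda^{-1})$ in $L^1\cap L^\infty$. Averaging the periodic function $|g|^{p-1}g$, we find that as $\Lambda\to\infty$,
$$\Lambda^{-2}\int_0^{\tau_0}\!\!\int f(U^{\rm l})\,\bar\phi=\varepsilon_1\mu\,\mathfrak c\int\chi^{p+1}+O(\varepsilon_1^2)+o(1).$$
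Fix $\varepsilon_1$ so small that this is bounded away from zero for large $\Lambda$.

It remains to replace $U^{\rm l}$ by $U$. Put $v=U-U^{\rm l}$. Separating the cases $|v|\gg|U^{\rm l}|$ and $|v|\lesssim|U^{\rm l}|$, and using $\re\mu>0$, we get
$$\re(\bar vf(U))\ge c|v|^{p+1}-C|U^{\rm l}|^p|v| .$$
Since $\||U^{\rm l}|^p\|_{L^2_y}\lesssim\Lambda^{1/2}$, the energy identity for $v$ yields
$$\sup_\tau\|v\|_{L^2}^2+\eta\Lambda^{-1}\int_0^{\tau_0}\!\!\int|v|^{p+1}\lesssim\eta^2\Lambda .$$
Thus $\Lambda^{-2}\iint|v|^{p+1}\lesssim\eta$. We have $|f(U)-f(U^{\rm l})|\lesssim|v|+|v|^p$, and $\Lambda^{-2}|\phi|\,dy\,d\tau$ has bounded total mass. By H\"older's inequality,
$$\Lambda^{-2}\iint|f(U)-f(U^{\rm l})|\,|\phi|\lesssim\eta^{1/(p+1)}.$$
This proves \eqref{lower}.

{\bf Step 3. Rescaling.} For $N\gg1$ and parameters $0<\ell<2$, $m\in\R$, set
$$\Lambda=N^\ell,\qquad A=N^m(N/\Lambda)^{1/2},\qquad \eta=A^{p-1}\Lambda N^{-2}=N^e,$$
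so that
$$e=(p-1)m-\tfrac{5-p}2+\tfrac{3-p}2\,\ell .$$
Then $u(t,x)=AU(N^2t,Nx)$ solves \eqref{NLS}, and $t_0=\tau_0/N^2\to0$. The datum has frequencies $\sim N$ and $L^2$ norm $\sim N^m$. The function $\phi(\tau_0,N\cdot)$ has frequencies $|\xi|\le N/\Lambda$. If $e<0$, then \eqref{lower} and duality give
$$\|u_0\|_{H^s}\lesssim N^{m-\sigma},\qquad \|u(t_0)\|_{H^s}\gtrsim N^{e+m-\sigma(1-\ell)_+}.$$
So it suffices to arrange that $m<\sigma$, $e<0$ and $e+m>\sigma(1-\ell)_+$.

\begin{itemize}
\item If $p<3$ and $\sigma>\frac{p-1}{2p}$, take $\frac{p-1}{2p}<m<\min\{\sigma,\frac12\}$ and $\ell$ close to $2$. Then $e$ is close to $(p-1)(m-\frac12)<0$, and $e+m$ is close to $pm-\frac{p-1}2>0$.
\item If $p>3$ and $\sigma>\frac1p$, take $\ell=1$ and $\frac1p<m<\min\{\sigma,\frac1{p-1}\}$. Then $e=(p-1)m-1<0$ and $e+m=pm-1>0$.
\item If $p>3$ and $\sigma_c<\sigma\le\frac1p$, take $\ell=\frac{2(p-1)(\sigma-\sigma_c)}{p-3}\in(0,1)$ and $m=\sigma-\varepsilon$. Then $e=-(p-1)\varepsilon$, and $e+m-\sigma(1-\ell)=\sigma\ell-p\varepsilon>0$ for small $\varepsilon>0$.
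\end{itemize}
This proves Theorem \ref{ill}. \qed

\section{High-to-low estimates}

We prove Proposition \ref{key}. In this section $\lesssim$ means $\lesssim_R$. We normalize $\|w\|_Z=1$. It suffices to bound the left side of \eqref{keyest} by $CL^{\sigma-2\delta}$, because $CL^{-\delta}\le1$ for $\kappa_0$ large. When $p\ne3$ we take $B_L=0$.

Let $c_J=J^{-\sigma}\|u_J\|_{Y_J}$ and $d_K=K^{-\sigma}\|w_K\|_{Y_K}$. Both sequences are bounded in $\ell^2$. Let $z$ be a test function from the definition of $X_L^*$, and put $\zeta=M_Lz$. Then
\begin{equation}\label{zeta}
\|\zeta\|_{L^\infty L^2}\le1,\qquad \|\zeta\|_\infty\lesssim L^{1/2},\qquad \|\zeta\,M_Nv\|_2\lesssim N^{-1/2}\|v\|_{X_N}\quad(N\ge2^{10}L).
\end{equation}
By \eqref{mult}, an $L$-multiplier can be dropped from any integral against $\zeta$. We write
$$u^{\rm lo}=\sum_{J<2^{10}L}u_J,\qquad \omega(J,K)=\min\{J/K,K/J\}.$$
In the next two lemmas, $K\ge2^{20}L$.

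\begin{lem}
If $1<p\le2$, then $\|P_L(Vw^+)\|_{X_L^*}\lesssim1$.
\end{lem}

\begin{proof}
We must estimate $\sum_K\iint\rho|w_K|\zeta$. Here $\rho\le|u^{\rm lo}|^{p-1}+\sum_{J\ge2^{10}L}|u_J|^{p-1}$, and $p\sigma\le\frac{p-1}2$.

{\bf Part 1.} The low frequencies of $u$. As in \eqref{hold},
$$\iint|u^{\rm lo}|^{p-1}|w_K|\zeta\lesssim L^{\sigma(p-1)}K^{\sigma-\frac{p-1}2}\le(L/K)^{\sigma(p-1)}.$$
This is summable in $K$.

{\bf Part 2.} $J\ge2^{10}L$. Put $\theta_N=1+N^{1/2}\zeta$. By \eqref{zeta},
$$\|\theta_Ju_J\|_2\lesssim J^\sigma c_J,\qquad \|\theta_Kw_K\|_2\lesssim K^\sigma d_K .$$
H\"older's inequality gives
\begin{equation}\label{JK}
\iint|u_J|^{p-1}|w_K|\zeta\lesssim J^{\sigma(p-1)}K^\sigma c_J^{p-1}d_K\,\big\|\zeta\,\theta_J^{1-p}\theta_K^{-1}\big\|_{2/(2-p)} .
\end{equation}
Let $H=\max\{J,K\}$, $\omega=\omega(J,K)$ and $\varepsilon=\sigma(p-1)$. Note that $J^{\sigma(p-1)}K^\sigma\le\omega^\varepsilon H^{\frac{p-1}2}$. If $p=2$, the last norm in \eqref{JK} is at most $H^{-1/2}$. So \eqref{JK} is $\lesssim\omega^\varepsilon c_Jd_K$, which is summable.

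If $p<2$, the endpoint exponent requires square summability from $\zeta$ too. We have
$$\theta_J^{p-1}\theta_K\ge\theta_H^{p-1}\theta_{\min\{J,K\}}\ge\omega^{\varepsilon/2}\theta_H^{p-1+\varepsilon}.$$
Define $G(y)=y^{p-1}(1+y)^{1-p-\varepsilon}$ and $e_H=\|\zeta\,G(H^{1/2}\zeta)^{1/(2-p)}\|_2$. Since $G$ decays like a power at $0$ and at $\infty$, we have $\sum_He_H^2\lesssim\|\zeta\|_2^2\le T$. The last norm in \eqref{JK} is at most $\omega^{-\varepsilon/2}H^{-\frac{p-1}2}e_H^{2-p}$. Hence \eqref{JK} is
$$\lesssim\omega^{\varepsilon/2}\,c_J^{p-1}\,d_K\,e_H^{2-p}.$$
For each fixed ratio $J/K$, sum by H\"older's inequality with exponents $\frac2{p-1}$, $2$, $\frac2{2-p}$. Then sum over the ratio.
\end{proof}

\begin{lem}
If $2<p<5$ and $p\ne3$, then $\|P_L(Vw^+)\|_{X_L^*}\lesssim L^{\sigma-2\delta}$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{Pi}
\big\||u_J|^{p-2}\zeta\big\|_2\lesssim L^{\sigma-2\delta}J^{\frac12-2\sigma}\qquad(J\ge2^{10}L).
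\end{equation}
If $p<3$, the left side is at most
$$\|u_J\zeta\|_2^{p-2}\|\zeta\|_2^{3-p}\lesssim J^{(p-2)(\sigma-\frac12)}\le J^{\frac12-2\sigma},$$
because $p\sigma\le\frac{p-1}2$. If $p>3$, we use $p-2=2\sigma_c+(1-2\sigma_c)\frac{p+1}2$ and Lemma \ref{leb}. They bound the left side by
$$\|u_J\zeta\|_2^{2\sigma_c}\big\||u_J|^{\frac{p+1}2}\zeta\big\|_2^{1-2\sigma_c}\lesssim J^{\sigma-\sigma_c}L^{\frac12-\sigma_c}\le L^{3\sigma-2\sigma_c}J^{\frac12-2\sigma}.$$
The last step uses $J\ge L$ and $3\sigma\le\frac2{p-1}=\sigma_c+\frac12$. This proves \eqref{Pi}.

Put $\varepsilon=\frac12\min\{\sigma,\frac12-\sigma\}$ and $\tilde c_K=\sum_J\omega(J,K)^\varepsilon c_J$. This sequence is bounded in $\ell^2$. Fix $K$, and write $u=U+u^\flat$ with $U=\sum_{K/8<J<8K}u_J$. Let
$$V_Uw=\alpha|U|^{p-1}w+\beta|U|^{p-3}U^2\bar w$$
be the potential $V$ with $u$ replaced by $U$; here $\alpha$ and $\beta$ are constants. Since $p>2$,
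$$|Vw_K-V_Uw_K|\lesssim\big(|U|^{p-2}|u^\flat|+|u^\flat|^{p-1}\big)|w_K| .$$
We bound each resulting term by a multiple of
\begin{equation}\label{goal}
L^{\sigma-2\delta}\tilde c_Kd_K+L^{\sigma-\gamma}(L/K)^{\frac12-\sigma},
\end{equation}
whose sum over $K$ is $\lesssim L^{\sigma-2\delta}$.

{\bf Part 1.} The term $|U|^{p-2}|u^\flat||w_K|$. By \eqref{trans}, $\|u^\flat w_K\|_2\lesssim K^{2\sigma-\frac12}\tilde c_Kd_K$. Combine this with \eqref{Pi}.

{\bf Part 2.} The term $|u^\flat|^{p-1}|w_K|$. By Lemma \ref{leb} and \eqref{zeta},
$$\iint|u^{\rm lo}|^{p-1}|w_K|\zeta\lesssim L^{\frac12-\gamma}K^{\sigma-\frac12},$$
which is the second term of \eqref{goal}. For each remaining piece $u_J$ of $u^\flat$, \eqref{trans} and \eqref{Pi} give
$$\iint|u_J|^{p-1}|w_K|\zeta\le\|u_Jw_K\|_2\big\||u_J|^{p-2}\zeta\big\|_2\lesssim L^{\sigma-2\delta}\omega(J,K)^{2\varepsilon}c_Jd_K .$$
Apply Minkowski's inequality in $L^{p-1}(|w_K|\zeta\,dx\,dt)$, and then H\"older's inequality in $J$. These pieces together contribute $\lesssim L^{\sigma-2\delta}\tilde c_Kd_K$.

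{\bf Part 3.} The term $V_Uw_K$. Let $W=\partial_x^{-1}w_K$, so that $\|W\|_{X_K}\lesssim K^{\sigma-1}d_K$. We claim that
\begin{equation}\label{div}
V_Uw_K=\partial_x\big(\alpha|U|^{p-1}W-\beta|U|^{p-3}U^2\overline W\big)+O\big(|U|^{p-2}\cQ(U,W)\big).
\end{equation}
Where $UW\ne0$, write $U_x/U=r_1+i\nu_1$ and $W_x/W=r_2+i\nu_2$ with $r_j,\nu_j$ real. Then
$$\cQ(U,W)\sim|UW|\,\big(|r_1|+|r_2|+|\nu_1-\nu_2|\big),$$
and
\begin{align*}
\partial_x(|U|^{p-1}W)-|U|^{p-1}W_x&=(p-1)r_1|U|^{p-1}W,\\
\partial_x(|U|^{p-3}U^2\overline W)+|U|^{p-3}U^2\overline W_x&=\big((p-1)r_1+2r_2+2i(\nu_1-\nu_2)\big)|U|^{p-3}U^2\overline W .
\end{align*}
This proves \eqref{div} where $UW\neq0$. The functions $U$ and $W$ are analytic in $x$, so \eqref{div} holds everywhere by continuity.

Since $L^{-1}P_L\partial_x$ is an $L$-multiplier, the first term of \eqref{div} contributes
$$\lesssim L\big\||U|^{p-1}\big\|_2\|W\zeta\|_2\lesssim L\,K^{\sigma-\gamma-1}\le L^{\sigma-\gamma}(L/K)^{\frac12-\sigma}.$$
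For the second term, \eqref{null} gives $\|\cQ(U,W)\|_2\lesssim K^{2\sigma-\frac12}\tilde c_Kd_K$, and we use \eqref{Pi} again.
\end{proof}

In the cubic case the resonance of Section 5 is absent. We exploit this by integrating by parts in time.

\begin{lem}
Proposition \ref{key} holds for $p=3$.
\end{lem}

\begin{proof}
We argue by downward induction on $L$, for the pairs $(V_0,u)$ and $(V,w)$ together. The norms $\|P_L(Vw^+)\|_{L^1L^2}$ are bounded in $L$, while $L^{\sigma-\delta}\to\infty$. So \eqref{keyest} holds with $B_L=0$ for all sufficiently large $L$, depending on the solutions.

Assume that \eqref{keyest} holds for both pairs at all frequencies $N>L$. By \eqref{mod} and \eqref{near}, each $y=u_N$ or $y=w_N$ with $N>L$ then has a modification $\tilde y\in X_N$ such that
\begin{equation}\label{IH}
\|\tilde y\|_{Y_N}+N\|y-\tilde y\|_2\lesssim N^\sigma,\qquad \|\cL\tilde y\cdot M_Nv\|_1\lesssim N^\sigma\|v\|_{Y_{N'}}
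\end{equation}
for $v\in X_{N'}$, $N/8\le N'\le8N$. The constants do not depend on the stage of the induction, because \eqref{keyest} holds with constant one. We treat $(V,w)$; the pair $(V_0,u)$ is a special case.

Expand $Vw^+=\alpha u\bar uw^++\beta u\overline{w^+}u$ in dyadic pieces. Since $u,w\in L^6$, the partial sums converge in $L^2_{t,x}\subset L^1L^2$. Up to a remainder of arbitrarily small $X_L^*$ norm, $P_L(Vw^+)$ is thus a finite sum of constant multiples of terms $P_L(g_1\bar g_2g_3)$. In each term, two factors are pieces of $u$ and one is a piece of $w^+$.

Let $N_j$ be the frequency of $g_j$. List the factors as $q,y,y'$, with frequencies $J\le H'\le H$. Then $H\ge2^{20}L$, and the term vanishes unless $H'\ge H/8$. There are $O(1)$ terms for each pair $(J,H)$. Below, $Mg$ denotes $M_Ng$, where $N$ is the frequency of $g$.

{\bf Part 1.} $J<2^{10}L$. By \eqref{trans} and \eqref{zeta},
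$$\|qyy'\zeta\|_1\le\|qy\|_2\|y'\zeta\|_2\lesssim J^\sigma H^{2\sigma-1}.$$
The sum of these bounds is $\lesssim L^{3\sigma-1}\le L^{\sigma-\gamma}$. We put these terms into $E_L$.

{\bf Part 2.} $J\ge2^{10}L$. Put $\vartheta=(JH)^{\sigma-\frac12}$. We will show that
\begin{equation}\label{one}
P_L(g_1\bar g_2g_3)=\cL B+E,\qquad [B]_L+L\|B\|_2+\|E\|_{X_L^*}\lesssim L^{1/2}\vartheta .
\end{equation}

{\it Modifying the factors.} Take $\tilde y$ and $\tilde y'$ from \eqref{IH}. Take $\tilde q$ from Lemma \ref{time} with $\Lambda=JH$, so that
$$\|\tilde q\|_{L^\infty L^2}+(JH)^{1/2}\|q-\tilde q\|_2+(JH)^{-1/2}\|\cL\tilde q\|_2\lesssim J^\sigma .$$
Any two of the three factors, modified or not, with frequencies $N\le N'$, satisfy
\begin{equation}\label{pair}
\|Mg\,Mg'\|_2\lesssim N^\sigma .
\end{equation}
To see this, suppose first that both factors are unmodified. If $N\le N'/8$, use \eqref{trans}. Otherwise $N\sim N'$, and one of the two factors, say $g$, is a piece of $u$. Lemma \ref{leb} then gives $(Mg)^2\lesssim k_N*\rho$, so that $\|Mg\,Mg'\|_2\lesssim\|\rho^{1/2}Mg'\|_2\lesssim N^\sigma$.

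The modifications do not affect this bound. If $g$ is another factor, modified or not, of frequency $N_g$, then
$$\|M(y-\tilde y)\,Mg\|_2\lesssim H^{\sigma-1}N_g^{\sigma+\frac12}\le N_g^\sigma,$$
and likewise for $y'$. Also
$$\|M(q-\tilde q)\,Mg\|_2\lesssim J^{1/2}\|q-\tilde q\|_2\,H^\sigma\lesssim J^\sigma .$$
This proves \eqref{pair}.

Replace $y$, $y'$ and $q$, in this order, by their modifications, and call the new factors $v_1,v_2,v_3$. By \eqref{pair},
\begin{equation}\label{repl}
\|g_1\bar g_2g_3-v_1\bar v_2v_3\|_1\lesssim H^{\sigma-1}J^\sigma+(JH)^{-1/2}J^\sigma H^\sigma\lesssim\vartheta .
\end{equation}

{\it The normal form.} Let $\Phi_j=\partial_x^{-1}v_j$. A direct computation gives
\begin{equation}\label{NF}
v_1\bar v_2v_3=\tfrac i2\cL(\Phi_1\bar v_2\Phi_3)-\partial_x(\Phi_1\,\partial_x\bar v_2\,\Phi_3)-\tfrac i2\mathcal R,
\end{equation}
where
$$\mathcal R=(\cL\Phi_1)\bar v_2\Phi_3+\Phi_1\overline{\cL v_2}\,\Phi_3+\Phi_1\bar v_2\,\cL\Phi_3 .$$
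Put $\Pi=M\tilde q\,M\tilde y\,M\tilde y'$. Since $N_1N_3\gtrsim JH$ and $N_2\le H$, \eqref{mult} gives
$$|\Phi_1\bar v_2\Phi_3|\lesssim(JH)^{-1}\Pi,\qquad |\Phi_1\,\partial_x\bar v_2\,\Phi_3|\lesssim J^{-1}\Pi .$$
From \eqref{pair} and \eqref{zeta} we get
$$\|\Pi\|_{L^2L^1}\lesssim(JH)^\sigma,\qquad \|\Pi\|_{L^\infty L^1}\lesssim J^{\sigma+\frac12}H^{2\sigma},\qquad \|\Pi\zeta\|_1\lesssim J^\sigma H^{\sigma-\frac12}.$$
By \eqref{mult}, \eqref{pair} and \eqref{IH},
\begin{align*}
\|\mathcal R\|_1&\lesssim(JH)^{-1}\Big(\|\cL\tilde q\|_2\|M\tilde y\,M\tilde y'\|_2+\|M\tilde q\|_\infty\big(\|\cL\tilde y\,M\tilde y'\|_1+\|\cL\tilde y'\,M\tilde y\|_1\big)\Big)\\
&\lesssim(JH)^{\sigma-\frac12}+J^{\sigma-\frac12}H^{2\sigma-1}\lesssim\vartheta .
\end{align*}
Define $B=\frac i2P_L(\Phi_1\bar v_2\Phi_3)\in X_L$, and define $E$ by the identity in \eqref{one}. By \eqref{repl} and \eqref{NF},
$$\|E\|_{X_L^*}\lesssim L^{1/2}\vartheta+LJ^{\sigma-1}H^{\sigma-\frac12}\lesssim L^{1/2}\vartheta .$$
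Bernstein's inequality gives
$$\|B\|_2\lesssim L^{1/2}(JH)^{\sigma-1},\qquad \|B\|_{L^\infty L^2}\lesssim L^{1/2}\vartheta .$$
In particular, $L\|B\|_2\lesssim L^{1/2}\vartheta$. By \eqref{NF}, $\cL B$ is the sum of $\frac i2P_L\mathcal R$ and a function whose $L^2_{t,x}$ norm is $\lesssim L^{1/2}\|\Pi\|_{L^2L^1}$. Therefore
$$\|M_LB\cdot\cL B\|_1\lesssim\|M_LB\|_\infty\,\vartheta+\|B\|_2\,L^{1/2}(JH)^\sigma\lesssim L\vartheta^2 .$$
This proves \eqref{one}.

Finally, $\sum_{H\ge J\ge L}L^{1/2}\vartheta\lesssim L^{2\sigma-\frac12}=L^{\sigma-\gamma}$. Summing the terms of Parts 1 and 2, we obtain $B_L$ and $E_L$ with
$$\|B_L\|_{X_L}+L\|B_L\|_2+\|E_L\|_{X_L^*}\lesssim L^{\sigma-\gamma}.$$
It follows that
$$\|(M_LB_L)^2\|_2\lesssim L^{1/2}\|B_L\|_{X_L}\|B_L\|_2\lesssim L^{-1/2}L^{2(\sigma-\gamma)}.$$
So Lemma \ref{pot} gives $\|\rho^{1/2}M_LB_L\|_2\lesssim L^{\sigma-\gamma}$ as well. Since $\gamma\ge2\delta$, the induction closes.
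\end{proof}

The three lemmas prove Proposition \ref{key}, and with it Theorems \ref{main} and \ref{quad}.

\end{document}
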